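# LARGE DEVIATIONS WITHOUT EXPONENTIAL MOMENTS: UNIVERSALITY FOR MARTINGALES AND PRODUCTS OF RANDOM MATRICES

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that, for a large class of dependent processes with finite variance, all upper deviations that are not exponentially unlikely are determined by the asymptotic variance and the right tail of a step. Two processes that share these data have the same tail probabilities, uniformly on the real line, up to a change of time by a factor $1+o(1)$ and an exponentially small error. No regularity of the tail is required. If the tail is subexponential, the error term disappears.

The theorem applies to the norm, the entries and the spectral radius of a product of i.i.d. strongly irreducible and proximal matrices, under the moment condition of the central limit theorem. Such products therefore obey the principle of a single big jump whenever $\log\|g\|$ is subexponential, in the same domain as a scalar random walk. We also obtain asymptotics outside this domain.

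## 1. Introduction

The typical fluctuations of a sum depend on its terms only through their variance, and this remains true for many dependent and noncommutative sums. Exponentially rare fluctuations are at the other extreme, since Cramér's rate function depends on the whole step-size distribution. This paper concerns the events in between, which are rare but not exponentially so.

*The big-jump domain and beyond.* Let $\{S_n\}$ be a centered random walk whose steps have a subexponential tail $\overline F$. Then, for suitable sequences $\{x_n\}$,

$$\mathsf P\{S_n>x\}\sim n\overline F(x)\qquad\text{uniformly for }x\ge x_n. \tag{1}$$

Denisov, Dieker and Shneer [8] gave a general method for finding such sequences. Below this *big-jump domain*, Gaussian fluctuations and large steps compete, and the known descriptions require regularity of $\overline F$; see A. Nagaev [15], Rozovskii [16], Borovkov and Borovkov [4] and Berger, Birkner and Yuan [3].

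This theory relies on independence, and multidimensional walks and stochastic recurrences are named in [8] as problems that remain. For dependent sums, (1) has been obtained under regular variation by Konstantinides and Mikosch [10] and Mikosch and Wintenberger [14], and for $m$-dependent subexponential sequences by Mikosch and Rodionov [13].

The basic noncommutative random walk is a product $G_n=g_n\cdots g_1$ of i.i.d. matrices. Under exponential moments, its limit theory goes back to Le Page [11], and precise large deviations are due to Xiao, Grama and Liu [18]. Benoist and Quint [1] proved the central limit theorem for $\log\|G_n\|$ under a second moment. Under polynomial or stretched-exponential moments, Cuny, Dedecker and Merlevède [7] obtained upper bounds for large deviations and a moderate deviation principle. We know of no earlier analogue of (1) for these products.

*Novelties.* Instead of deriving asymptotics for one model and one family of tails at a time, we compare models. Let $\lambda$ and $\sigma^2$ be the Lyapunov exponent and the asymptotic variance of $\log\|G_n\|$. Let $\{S_n\}$ be a centered random walk whose step has variance $\sigma^2$ and the right tail of $\log\|g_1\|$. We prove that, for small $\epsilon$, large $n$ and *all* $x$,

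$$\begin{aligned}(1-C\epsilon)\,\mathsf P\{S_{\lfloor(1-\epsilon)n\rfloor}>x\}-e^{-cn}&\le \mathsf P\{\log\|G_n\|-n\lambda>x\}\\&\le(1+C\epsilon)\,\mathsf P\{S_{\lceil(1+\epsilon)n\rceil}>x\}+e^{-cn}.\end{aligned} \tag{2}$$

Three features deserve mention.

- Nothing is assumed about the shape of the tail. One statement covers the Gaussian range, the big-jump domain, and the ranges in which several jumps cooperate.
- For every subexponential tail, the terms $e^{-cn}$ can be deleted. The finite-variance results on (1) then transfer to matrix products with the same boundaries.
- The comparison holds between any two processes of a general class, which includes martingales and mixing sums. Even for random walks it shows that the big-jump domain depends, up to the time change, only on the variance and on the asymptotics of the tail.

We do not treat infinite variance or local probabilities. Far out in the Gaussian range, (2) gives logarithmic asymptotics only. More cannot be expected there, since the higher cumulants then matter.

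The proof is a version of Lindeberg's replacement method [12] with relative errors. Separating small from large steps at the reciprocal of the exponential tilt is a classical device; see [8, 15, 16]. Test functions have also been used to compare martingales with i.i.d. sums, for instance by Bentkus [2] for bounded increments and up to constant factors.

*Outline.* Section 2 states the results and four lemmas, which are proved in Section 3. Section 4 proves the comparison theorem, and Section 5 treats matrix products. Section 6 works out examples. An appendix lists the facts on subexponential distributions that we use.

## 2. Main results and the idea of the proof

Throughout, $F$ is a distribution on $\mathbb R$ with $\int_0^\infty y^2F(dy)<\infty$, we write $\overline F(y)=F(y,\infty)$, and $\xi_1,\xi_2,\dots$ are i.i.d. with distribution $F$. We call $F$ subexponential if $\overline F>0$ and $\mathsf P\{\xi_1^++\xi_2^+>y\}\sim2\overline F(y)$. The letter $\mathcal N$ denotes a standard normal variable independent of everything else. Its tail is $\overline\Phi$ and its density is $\Phi'$.

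For a process $\{Z_n\}$ with $Z_0=0$, adapted to a filtration $\{\mathcal F_n\}$, we set $Z_{k,m}=Z_{k+m}-Z_k$. We write $\mathsf P_k$ and $\mathsf E_k$ for conditioning on $\mathcal F_k$. Bounds and limits for conditional quantities are meant almost surely, uniformly in $k$ and in the outcome.

### 2.1. Three conditions; main results

Let $\sigma>0$. We write $Z\in\mathcal C(F,\sigma^2)$ if the following conditions hold.

*Centering.* (C1) There is a martingale $\{M_n\}$ with $M_0=0$ such that $\sup_n|Z_n-M_n|$ is bounded by a constant.

*Variance.* (C2) $\mathsf E_k\{Z_{k,1}^2;|Z_{k,1}|>A\}\to0$ as $A\to\infty$, and $m^{-1}\mathsf E_kZ_{k,m}^2\to\sigma^2$ as $m\to\infty$.

*Tail.* (C3) For each $\gamma>0$ and all sufficiently large $m$, there is some $A>0$ such that, for $y\ge A$,

$$(1-\gamma)m\overline F(y+A)\le\mathsf P_k\{Z_{k,m}>y\}\le(1+\gamma)\,\mathsf P\{\xi_1^++\dots+\xi_m^+>y-A\}.$$

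These conditions survive bounded perturbations of $Z$. In particular, $M$ satisfies them too.

The class always contains random walks. Take any centered step with variance $\sigma^2$ whose tail equals $\overline F(y)$ for large $y$. The lower bound in (C3) follows by letting one step be large and the others bounded, and the upper bound follows by stochastic domination.

For subexponential $F$, condition (C3) follows from

$$\lim_{m\to\infty}\limsup_{y\to\infty}\ \sup_k\ \operatorname{ess\,sup}\left|\frac{\mathsf P_k\{Z_{k,m}>y\}}{m\overline F(y)}-1\right|=0. \tag{3}$$

This condition involves only a fixed number of steps at a time.

**Theorem 2.1.** *There are absolute constants $C$ and $\epsilon_0>0$ with the following property. Let $Z,Z'\in\mathcal C(F,\sigma^2)$ and $0<\epsilon\le\epsilon_0$. Then there are $c>0$ and $n_0$ such that*

$$\mathsf P\{Z_n>x\}\le(1+C\epsilon)\,\mathsf P\{Z'_{n'}>x\}+e^{-cn} \tag{4}$$

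*for $n\ge n_0$, $(1+\epsilon)n\le n'\le(1+2\epsilon)n$ and all $x\in\mathbb R$. If $F$ is subexponential, the term $e^{-cn}$ can be omitted.*

The constants $c$ and $n_0$ depend on the processes only through the bounds in (C1)–(C3). Exchanging $Z$ and $Z'$ gives a matching lower bound, as in (2).

Neither the time change nor, for general $F$, the last term can be avoided. Consider two walks with bounded steps and equal variance. If their third moments differ, Cramér's expansion shows that their tails at $x=n^{3/4}$ are not equivalent. If their largest steps differ sufficiently, one tail vanishes where the other is positive.

We turn to matrices. Let $g_1,g_2,\dots$ be i.i.d. in $GL_d(\mathbb R)$, $d\ge2$. We use Euclidean norms and put $N(g)=\max(\|g\|,\|g^{-1}\|)$. We assume that:

- no finite union of proper nonzero subspaces is invariant under the support of $g_1$ (strong irreducibility);
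- the semigroup generated by the support contains a matrix with a unique, simple eigenvalue of maximal modulus (proximality);
- $\mathsf E\log^2N(g_1)<\infty$.

By [1], $(\log\|G_n\|-n\lambda)/\sqrt n$ is then asymptotically normal, with a variance $\sigma^2>0$.

**Theorem 2.2.** *Let $F$ be the distribution of $\log\|g_1\|$, and let $S\in\mathcal C(F,\sigma^2)$, for instance a random walk as above. Let $L_n+n\lambda$ be the logarithm of one of*

$$\|G_n\|,\qquad |G_nv|,\qquad|\langle u,G_nv\rangle|,\qquad\text{the spectral radius of }G_n,$$

*where $u,v$ are unit vectors. Then the conclusions of Theorem 2.1 hold for $(Z,Z')=(L,S)$ and for $(Z,Z')=(S,L)$, uniformly in $u$ and $v$.*

**Corollary 2.1.** *Let $F$ be subexponential, let $(Z,Z')$ be a pair from Theorem 2.1 or Theorem 2.2, and let $\{x_n\}$ be nondecreasing. If $Z'$ satisfies (1) with $\{x_n\}$, then, for every $\epsilon>0$, $Z$ satisfies (1) with $\{x_{\lceil(1+\epsilon)n\rceil}\}$.*

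### 2.2. Outline and idea of the proof of Theorem 2.1

We group the steps into blocks and smooth the indicator of a half-line into

$$f_s(z)=\overline\Phi(z/s),$$

where $s$ is a small multiple of $\sqrt n$. We then replace the blocks one at a time. Each replacement must have a small *relative* cost, however far out $z$ lies. The first lemma achieves this: a surplus of variance pays for all discrepancies among the small steps, and a surplus of tail pays for the large ones.

**Lemma 2.1.** *Fix a family of centered distributions with uniformly integrable squares, numbers $\alpha\in(0,1)$ and $0<D_1\le D_2$, and a random variable $R\ge0$ with $\mathsf Ee^R<\infty$. There are $c,s_0>0$ for which the following holds. Suppose that the laws of $\eta$ and $\eta'$ belong to the family, that $D_1\le\mathsf E\eta'^2-\mathsf E\eta^2\le D_2$, and that, with $R$ independent of $\eta'$,*

$$\mathsf P\{\eta>y\}\le\mathsf P\{R>y\}+(1-\alpha)\,\mathsf P\{\eta'+R>y\},\qquad y\in\mathbb R. \tag{5}$$

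*Then, for $s\ge s_0$ and $z\in\mathbb R$,*

$$\mathsf Ef_s(z-\eta)\le(1+D_2/s^2)\,\mathsf Ef_s(z-\eta')+e_s(z)+\mathsf Ee_s(z-\eta'),$$

*where $e_s(z)=\exp\{-c\max(s^2,z)\}$.*

For upper bounds, the smoothing is harmless. For lower bounds, we need a short final stretch of the process to produce at least a Gaussian tail.

**Lemma 2.2.** *Let the martingale $M$ satisfy (C2) with $\sigma=1$. There are $b,\kappa,c\in(0,1)$ such that, for all large $\ell$, we have $\mathsf P_k\{M_{k,\ell}>0\}\ge b$ and*

$$\mathsf P_k\{M_{k,\ell}>y\}\ge(1-\epsilon)f_{\kappa\sqrt\ell}\bigl(y+\sqrt{8\ell/\epsilon}\bigr)-e^{-c\max(\ell,y)}$$

*for all $y\in\mathbb R$ and $\epsilon\in(0,1)$.*

In this way we bound $Z$ from above by a Gaussian variable plus a Poisson number of jumps. We bound $Z'$ from below by a Gaussian variable plus a binomial number of jumps, because (C3) guarantees only one jump per block. The extra time $n'-n$ closes the gap, through two more lemmas. In both, $\epsilon$ is below an absolute constant.

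**Lemma 2.3.** *Let $\delta=\epsilon/30$, and fix $q\in(0,\delta/2]$. Let $N_-$ be binomial with parameters $j$ and $q$ and mean $a_-=jq$. Let $N_+$ be Poisson with mean $a_+$, where $1+\epsilon/2\le a_-/a_+\le1+3\epsilon$. Put $r=\lceil a_--a_+\rceil$. For all large $j$,*

$$\mathsf P\{N_+=k\}\le(1+3\epsilon)\,\mathsf P\{N_-=k+r\},\qquad0\le k\le\delta j.$$

**Lemma 2.4.** *There is an absolute constant $C$ such that $\overline\Phi(w-7\epsilon)\le(1+C\epsilon)\overline\Phi(w/\sqrt\rho)$ for all $w\in\mathbb R$ and $1+\epsilon/3\le\rho\le1+3\epsilon$.*

## 3. Proofs for Section 2

**Proof of Lemma 2.1.** Put

$$w=z/s,\qquad\varphi(y)=f_s(z-y),\qquad\theta=(1+w^+)/s,\qquad\omega=\theta^2\varphi(0).$$

We use the Mills-ratio bounds $t^+\overline\Phi(t)\le\Phi'(t)\le(1+t^+)\overline\Phi(t)$. The second one gives

$$\varphi(y+y')\le e^{\theta y'}\varphi(y),\qquad y,y'\ge0. \tag{6}$$

Integrating (5) shows that, for every nondecreasing left-continuous $\Psi$ with $\Psi(-\infty)=0$,

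$$\mathsf E\Psi(\eta)\le\mathsf E\Psi(R)+(1-\alpha)\,\mathsf E\Psi(\eta'+R). \tag{7}$$

Let $\theta_0$ be a small constant, so small in particular that $(1-\alpha)\mathsf Ee^{2\theta_0R}\le1$.

*The case $\theta\le\theta_0$.* Here $o(\cdot)$ refers to $\theta\to0$ and is uniform in everything else.

For $i\le3$ and $t=w-y/s$, the Mills-ratio bound gives $|\varphi^{(i)}(y)|\le Cs^{-i}(1+t^+)^i\overline\Phi(t)$. The function $(1+t^+)^i\overline\Phi(t)$ is within constant factors of a nonincreasing function of $t$. Comparing with its value at $y=1/\theta$ and using (6), we obtain

$$|\varphi^{(i)}(y)|\le C\theta^i\varphi(0),\qquad y\le1/\theta.$$

Consider the remainder

$$\varphi(y)-\varphi(0)-\varphi'(0)y-\tfrac12\varphi''(0)y^2-\varphi(y)\mathbf 1\{y>1/\theta\}.$$

By Taylor's formula, its absolute value is at most $C\omega\theta^{1/2}y^2$ for $|y|\le\theta^{-1/2}$, and at most $C\omega y^2$ for $y\le1/\theta$. The latter bound also holds for $y>1/\theta$, where the two terms $\varphi(y)$ cancel. Uniform integrability therefore yields

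$$\mathsf E\varphi(\eta)=\varphi(0)+\tfrac12\varphi''(0)\mathsf E\eta^2+I(\eta)+o(\omega),\qquad I(\eta)=\mathsf E\{\varphi(\eta);\eta>1/\theta\}, \tag{8}$$

and likewise for $\eta'$.

By (6), we have $I(R)\le\varphi(0)\mathsf E\{e^{\theta R};R>1/\theta\}=o(\omega)$. Splitting according to whether $\eta'>1/\theta$, we also get

$$I(\eta'+R)\le I(\eta')\,\mathsf Ee^{\theta R}+e\,\varphi(0)\,\mathsf E\{e^{\theta R};\eta'+R>1/\theta\}.$$

The last expectation is at most

$$\mathsf Ee^R\,\mathsf P\{\eta'>1/(2\theta)\}+\mathsf E\{e^{\theta R};R>1/(2\theta)\}=o(\theta^2).$$

Hence (7) gives $I(\eta)\le I(\eta')+o(\omega)$.

Next, $s^2\varphi''(0)=w\Phi'(w)$. This is at least $w^2\overline\Phi(w)$ if $w\ge0$, and at least $-\overline\Phi(w)/2$ if $w<0$. In both cases,

$$\varphi''(0)\ge\omega/2-\varphi(0)/s^2.$$

With $D=\mathsf E\eta'^2-\mathsf E\eta^2\in[D_1,D_2]$, we conclude from (8) that

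$$\mathsf E\varphi(\eta)-\mathsf E\varphi(\eta')\le-\frac D4\,\omega+\frac{D}{2s^2}\varphi(0)+o(\omega)\le\frac{D_2}{2s^2}\varphi(0),$$

provided $\theta_0$ is small. For small $\theta_0$, (8) also gives $\mathsf E\varphi(\eta')\ge\varphi(0)/2$. This settles the case and fixes $\theta_0$.

*The case $\theta>\theta_0$.* Take $s\ge2/\theta_0$, so that $z\ge\theta_0s^2/2$. For any $z'\ge\theta_0s^2/2$,

$$\mathsf Ef_s(z'-R)\le\mathsf P\{R>z'/2\}+\overline\Phi\Bigl(\frac{z'}{2s}\Bigr)\le e^{-z'/2}\mathsf Ee^R+e^{-\theta_0z'/16}\le e_s(z'),$$

if $c$ is small and $s$ is large. For $z'\le\theta_0s^2$, the Mills-ratio bound gives $f_s(z'-R)\le e^{2\theta_0R}f_s(z')$. Thus, for every $z'$,

$$(1-\alpha)\,\mathsf Ef_s(z'-R)\le f_s(z')+e_s(z').$$

Now apply (7) with $\Psi=\varphi$. Use the first estimate with $z'=z$ and the second with $z'=z-\eta'$. □

**Proof of Lemma 2.2.** Let $\eta_i=M_{k+i-1,1}$. For large $\ell$, we have $\ell/2\le\mathsf E_kM_{k,\ell}^2\le2\ell$. Choose $A$ with $\mathsf E_k\{\eta_i^2;|\eta_i|>A\}\le1/4$. Then $\sum_{i\le\ell}\mathsf E_k|\eta_i|\ge\ell/(4A)$.

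By Burkholder's inequality, the conditional $L^{3/2}$-norm of $M_{k,\ell}$ is at least a constant times

$$\mathsf E_k\Bigl(\sum_{i\le\ell}\eta_i^2\Bigr)^{1/2}\ge\ell^{-1/2}\sum_{i\le\ell}\mathsf E_k|\eta_i|\ge\frac{\sqrt\ell}{4A}.$$

Since $\mathsf E|X|^{3/2}\le(\mathsf E|X|\,\mathsf EX^2)^{1/2}$, it follows that $\mathsf E_kM_{k,\ell}^+=\frac12\mathsf E_k|M_{k,\ell}|$ is at least a constant times $\sqrt\ell$. The Paley–Zygmund inequality now gives $b$ and $\ell_1$ with

$$\mathsf P_k\{M_{k,\ell}>b\sqrt\ell\}\ge b,\qquad\ell\ge\ell_1.$$

This proves the first claim.

For $y\le-\sqrt{2\ell/\epsilon}$, the second claim follows from Chebyshev's inequality. For larger $y$,

$$f_{\kappa\sqrt\ell}\bigl(y+\sqrt{8\ell/\epsilon}\bigr)\le\exp\Bigl\{-\frac1{\kappa^2}\Bigl(1+\frac{(y^+)^2}{2\ell}\Bigr)\Bigr\}. \tag{29}$$

Put $c_1=b/\sqrt{8\ell_1}$. If $y>c_1\ell$, the right-hand side of (29) is at most $e^{-c\max(\ell,y)}$ with $c=c_1^2/2$.

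If $y\le c_1\ell$, cut the $\ell$ steps into $r=1+\lfloor2(y^+)^2/(b^2\ell)\rfloor$ pieces. For large $\ell$, each piece can be given length at least $\ell/(2r)\ge\ell_1$. With conditional probability at least $b^r$, the increment over every piece exceeds $b\sqrt{\ell/(2r)}$, and then $M_{k,\ell}>y$. Finally, $b^r$ exceeds the right-hand side of (29) if $\kappa$ is small in terms of $b$. □

**Proof of Lemma 2.3.** Let $Q(k)=\mathsf P\{N_-=k+r\}/\mathsf P\{N_+=k\}$. By the local limit theorem, uniformly for $|k-a_+|\le j^{1/4}$,

$$Q(k)\sim\sqrt{\frac{a_+}{a_-(1-q)}}\ge(1+3\epsilon)^{-1/2}.$$

It suffices to show that $Q$ increases as $k$ moves away from this window within $[0,\delta j]$.

Put $t=k+1-a_+$ and $\vartheta=r-(a_--a_+)\in[0,1)$. A direct computation gives

$$\frac{Q(k+1)}{Q(k)}=(1+u_1)(1-u_2),\qquad u_1=\frac{t(a_-/a_+-1)-\vartheta}{k+r+1},\qquad u_2=\frac{t+\vartheta-1}{j(1-q)}.$$

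Let $|t|\ge j^{1/4}/2$ with $j$ large. Then $u_1$ and $u_2$ have the sign of $t$. Since $k+r+1\le2\delta j$,

$$|u_1|\ge\frac{\epsilon|t|}{6\delta j}=\frac{5|t|}j,\qquad|u_2|\le\frac{2|t|}j\le\frac12.$$

So the ratio is at least 1 for $t>0$, and at most 1 for $t<0$. □

**Proof of Lemma 2.4.** We have $1-\rho^{-1/2}\ge\epsilon/7$, so $w-7\epsilon\ge w/\sqrt\rho$ for $w\ge49$. For $w<49$, the two tails differ by $O(\epsilon)$, because $\Phi'(t)$ and $t\Phi'(t)$ are bounded, while $\overline\Phi(w/\sqrt\rho)\ge\overline\Phi(49)$. □

**Proof of Corollary 2.1.** Let $\epsilon'<\epsilon$ be small. Apply (4), without its last term, in both directions. For $x\ge x_{\lceil(1+\epsilon)n\rceil}$, relation (1) is available for $Z'$ at both times $\lfloor(1-\epsilon')n\rfloor$ and $\lceil(1+\epsilon')n\rceil$. Thus $\mathsf P\{Z_n>x\}/(n\overline F(x))=1+O(\epsilon')+o(1)$ uniformly. Let $\epsilon'\to0$. □

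## 4. Proof of Theorem 2.1

By scaling, we may take $\sigma=1$. Let $M$ and $M'$ be the martingales of (C1). In this section $C$ denotes absolute constants, $\epsilon$ is below an absolute constant, and $n$ is large.

Call a function of $(n,x)$ *negligible* if, for some $c>0$, it is at most $e^{-cn}$, and also at most $e^{-cn}\overline F(x)$ in case $F$ is subexponential.

*Choice of parameters.* Take $\kappa$ from Lemma 2.2 for $M'$, and set $\gamma=\kappa^2\epsilon^4/14$. Choose $m$ and $A$ so that (C3) holds for both martingales and their conditional variances over $m$ steps lie in $[(1-\gamma)m,(1+\gamma)m]$. By (C2), the conditional laws of these block increments have uniformly integrable squares.

Choose $K>0$ so large that $\nu=F|_{(K,\infty)}$ and $p=\overline F(K)$ satisfy

$$mp\le\gamma/4,\qquad\int y^2\nu(dy)\le\gamma.$$

Finally, put $m_\pm=(1\pm4\gamma)m$ and

$$j=\Bigl\lceil\frac nm\Bigr\rceil,\qquad j'=\Bigl\lfloor\frac{n'-\epsilon^3n}m\Bigr\rfloor,\qquad\ell=n'-j'm,\qquad s=\kappa\sqrt\ell,\qquad h=3\epsilon\sqrt n.$$

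Then $\epsilon^3n\le\ell<\epsilon^3n+m$. With $D_2=7\gamma m$, the choice of $\gamma$ gives

$$(1+D_2/s^2)^{\max(j,j')}\le e^\epsilon. \tag{9}$$

*Comparison steps.* Let $J_+$ be compound Poisson with Lévy measure $m_+\nu$. Let $J_-$ have distribution $m_-\nu+(1-m_-p)\delta_0$. Put

$$\zeta_\pm=\sqrt{m_\pm}\,\mathcal N+J_\pm-\mathsf EJ_\pm.$$

Both $\mathsf E\zeta_+^2-\mathsf E_kM_{k,m}^2$ and $\mathsf E_k(M'_{k,m})^2-\mathsf E\zeta_-^2$ lie in $[2\gamma m,D_2]$. We check (5) for these two pairs.

For $y\ge A+mK$, set $y'=y-A-mK$. By (C3) and $\xi_i^+\le K+\xi_i\mathbf 1\{\xi_i>K\}$,

$$\begin{aligned}\mathsf P_k\{M_{k,m}>y\}&\le(1+\gamma)\sum_{i\ge1}\frac{m^i}{i!}\nu^{*i}(y',\infty)\\&\le(1+\gamma)\frac m{m_+}e^{m_+p}\,\mathsf P\{J_+>y'\}\le(1-\gamma)\,\mathsf P\{J_+>y'\}.\end{aligned}$$

The variable $\zeta_+-J_+$ is independent of $J_+$, and it exceeds some fixed negative constant with probability at least $1-\gamma/2$. So (5) holds for $(\eta,\eta')=(M_{k,m},\zeta_+)$, with $\alpha=\gamma/2$ and a constant $R$.

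For $y\ge2A$, condition (C3) gives

$$\mathsf P\{J_->y\}\le m_-\overline F(y)\le(1-\gamma)\,\mathsf P_k\{M'_{k,m}+A>y\}.$$

Since $\zeta_-\le J_-+\sqrt{m_-}|\mathcal N|$, (5) holds for $(\eta,\eta')=(\zeta_-,M'_{k,m})$, with $\alpha=\gamma$ and $R=2A+\sqrt{m_-}|\mathcal N|$.

*Replacing the blocks.* Let $V^\pm$ be random walks with steps $\zeta_\pm$, independent of $M$ and $M'$. Consider the hybrid sums

$$\Sigma_i=M_{im}+V^+_j-V_i^+,\qquad0\le i\le j.$$

Conditionally on $\mathcal F_{(i-1)m}$ and on $V_j^+-V_i^+$, Lemma 2.1 compares $\mathsf Ef_s(x-h-\Sigma_i)$ with $\mathsf Ef_s(x-h-\Sigma_{i-1})$. Iterating and using (9), we find

$$\mathsf Ef_s(x-h-M_{jm})\le e^\epsilon\,\mathsf Ef_s(x-h-V^+_j)+\text{negligible}. \tag{10}$$

The same argument, with the blocks of $M'$ in the role of $\eta'$, gives

$$\mathsf Ef_s(x+h-V^-_{j'})\le e^\epsilon\,\mathsf Ef_s(x+h-M'_{j'm})+\text{negligible}. \tag{31}$$

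We must justify the word "negligible". Each error is a sum of $O(n)$ terms of the form

$$\mathsf E\exp\{-c\max(n,x-W)\}\le e^{-cn/2}\,\mathsf P\{W+\mathcal E>x\}, \tag{11}$$

where $\mathcal E$ is an independent exponential variable with rate $c/2$. Here $W$ is a sum of $O(n)$ block increments, copies of $\zeta_\pm$ and constants of size at most 1. This is enough for general $F$. If $F$ is subexponential, all these summands have conditional tails $O(\overline F)$. Lemma A.1 then bounds the last probability by $O(e^{cn/4})\overline F(x)$.

*Removing the smoothing.* Let $A_1$ bound $|Z-M|$ and $|Z'-M'|$. By Chebyshev's inequality, we may enlarge $A_1$ so that $\mathsf P_n\{M_{n,jm-n}\ge-A_1\}\ge1-\epsilon$. Since $(h-2A_1)/s\ge\epsilon^{-1/2}$,

$$(1-\epsilon)^2\,\mathsf P\{Z_n>x\}\le(1-\epsilon)\,\mathsf P\{M_{jm}>x-2A_1\}\le\mathsf Ef_s(x-h-M_{jm}).$$

For $Z'$, apply Lemma 2.2 to the last $\ell$ steps. Since $A_1+\sqrt{8\ell/\epsilon}\le h$,

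$$(1-\epsilon)\,\mathsf Ef_s(x+h-M'_{j'm})\le\mathsf P\{Z'_{n'}>x\}+\text{negligible},$$

where the error is again of the form (11).

We have $\mathsf Ef_s(x-W)=\mathsf P\{s\mathcal N+W>x\}$. In view of (10) and (31), relation (4) follows once we show that

$$\mathsf P\{s\mathcal N+V^+_j>x-h\}\le(1+C\epsilon)\,\mathsf P\{s\mathcal N+V^-_{j'}>x+h\}+\text{negligible}. \tag{12}$$

*Closing the gap.* Put $t_+=jm_+$, $t_-=j'm_-$ and $v_\pm=s^2+t_\pm$. Our choices give

$$1+\epsilon/2\le t_-/t_+\le1+3\epsilon,\qquad1+\epsilon/3\le v_-/v_+\le1+3\epsilon,\qquad v_+\ge n.$$

If $p=0$, then (12) is immediate from Lemma 2.4. So let $p>0$. Let $\{T_k\}$ be a random walk with step distribution $\nu/p$, whose mean we call $\bar y$.

The two variables in (12) are distributed as

$$\sqrt{v_\pm}\,\mathcal N+T_{N_\pm}-a_\pm\bar y,\qquad a_\pm=pt_\pm.$$

Here $N_\pm$ are as in Lemma 2.3, with $j'$ trials and $q=m_-p$.

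The number $r=\lceil a_--a_+\rceil$ is at most $4\epsilon np$, so $T_r$ has variance at most $4\epsilon\gamma n$. By Chebyshev's inequality,

$$\mathsf P\{T_r-(a_--a_+)\bar y\ge-\epsilon\sqrt n\}\ge1-4\gamma/\epsilon\ge1-\epsilon.$$

As $2h+\epsilon\sqrt n\le7\epsilon\sqrt{v_+}$, Lemma 2.4 and the last display give, for every $k$,

$$\begin{aligned}\mathsf P\{\sqrt{v_+}\,\mathcal N+T_k-a_+\bar y>x-h\}&\le(1+C\epsilon)\,\mathsf P\{\sqrt{v_-}\,\mathcal N+T_k-a_+\bar y>x+h+\epsilon\sqrt n\}\\&\le(1+C\epsilon)\,\mathsf P\{\sqrt{v_-}\,\mathcal N+T_{k+r}-a_-\bar y>x+h\}.\end{aligned}$$

Multiply by $\mathsf P\{N_+=k\}$, apply Lemma 2.3, and sum over $k\le\delta j'$. This proves (12), apart from the contribution of $\{N_+>\delta j'\}$.

Since $a_+\le\gamma j'/4$, we have

$$\mathsf E\{2^{N_+};N_+>\delta j'\}\le2^{-\delta j'}e^{3a_+}\le e^{-cn}$$

for some $c>0$. This is enough for general $F$. For subexponential $F$, write $\sqrt{v_+}\mathcal N+h$ as a sum of $n$ normal variables with bounded means and variances. Lemma A.1 then gives

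$$\mathsf P\{\sqrt{v_+}\,\mathcal N+T_k>x-h\}=O(2^ke^{cn/2})\,\overline F(x).$$

So this contribution is negligible, and (4) is proved with a negligible error.

*The subexponential case.* By Lemma 2.2, (C3) and (A1) of the appendix, there is some $b'>0$ such that, for all $x$,

$$\mathsf P\{Z'_{n'}>x\}\ge b\,\mathsf P\{M'_m>x+A_1\}\ge b'\,\overline F(x).$$

A negligible term is therefore at most $\epsilon\,\mathsf P\{Z'_{n'}>x\}$ for large $n$, and it can be absorbed in the factor $1+C\epsilon$. □

## 5. Proof of Theorem 2.2

We use two known results, valid under our assumptions.

(F1) (Bougerol and Lacroix [5], Chapter III.) The Markov chain $G_nv$ on projective space has a unique stationary law $\pi$, and $\pi$ gives no mass to proper projective subspaces. The same holds for the transposed matrices, with a law $\pi^*$. Every weak limit point of $G_n/\|G_n\|$ is almost surely of the form $ab^{\mathsf T}$, where $a$ and $b$ are unit vectors whose directions have laws $\pi$ and $\pi^*$.

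(F2) (Benoist and Quint [1], Sections 3 and 4.) There is a continuous function $\psi$ on projective space such that

$$\eta(g,v)=\log\frac{|gv|}{|v|}-\lambda+\psi(gv)-\psi(v)$$

satisfies $\mathsf E\eta(g_1,v)=0$ for every $v$. Moreover, $\sigma^2=\int\mathsf E\eta(g_1,v)^2\,\pi(dv)$.

The first lemma says that a sufficiently long product rarely cancels a given matrix.

**Lemma 5.1.** *For each $\gamma>0$ there are $\ell$ and $\delta>0$ such that, for every $d\times d$ matrix $H$,*

$$\mathsf P\{|\operatorname{tr}(G_\ell H)|\ge\delta\|G_\ell\|\,\|H\|\}\ge1-\gamma.$$

**Proof.** Otherwise there are matrices $H_i$ of norm 1 with

$$\mathsf P\{|\operatorname{tr}(G_{2i}H_i)|<\|G_{2i}\|/i\}>\gamma.$$

Write $G_{2i}$ as a product of two independent copies of $G_i$. Its norm is at most the product of their norms. Along a subsequence, $H_i\to H\ne0$, and the two normalized factors converge in law to independent matrices $a_1b_1^{\mathsf T}$ and $a_2b_2^{\mathsf T}$ as in (F1). Then

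$$\operatorname{tr}(a_1b_1^{\mathsf T}a_2b_2^{\mathsf T}H)=\langle b_1,a_2\rangle\langle b_2,Ha_1\rangle$$

vanishes with probability at least $\gamma$.

But $\pi$ and $\pi^*$ give no mass to proper subspaces. Hence $Ha_1\ne0$ almost surely, and by independence both factors are almost surely nonzero. This is a contradiction. □

For a matrix $g$, let $e(g)$ be a unit right singular vector for its largest singular value, chosen measurably. Then

$$|gw|\ge\|g\|\,|\langle e(g),w\rangle|. \tag{13}$$

**Lemma 5.2.** *The process $Z^v_n=\log|G_nv|-n\lambda$ belongs to $\mathcal C(F,\sigma^2)$, with bounds that do not depend on the unit vector $v$.*

**Proof.** By (F2), $M_n=\sum_{i\le n}\eta(g_i,G_{i-1}v)$ is a martingale within $2\sup|\psi|$ of $Z_n^v$. This is (C1).

We have $|Z^v_{k,1}|\le\log N(g_{k+1})+|\lambda|$, which gives the first part of (C2). The function $v\mapsto\mathsf E\eta(g_1,v)^2$ is continuous. A Feller chain on a compact space with a unique stationary law has uniformly convergent Cesàro means on continuous functions. So $m^{-1}\mathsf E_kM_{k,m}^2\to\sigma^2$ uniformly, which gives the second part.

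Given $\mathcal F_k$, the increment $Z^v_{k,m}$ is distributed as $Z^w_m$ for some unit vector $w$. The upper bound in (C3) follows from $\log|G_mw|\le\sum_{i\le m}\log\|g_i\|$.

For the lower bound, take $\ell$ and $\delta$ from Lemma 5.1 with $\gamma/3$ in place of $\gamma$. Let $m\ge3\ell/\gamma$. Choose $A_1$ with

$$\mathsf P\Bigl\{\sum_{i\le m}\log N(g_i)\le A_1\Bigr\}\ge1-\gamma/3,$$

and put $A=A_1+|\log\delta|+m|\lambda|$. For $y\ge0$ and $\ell<i\le m$, let $E_i$ be the event that

$$\log\|g_i\|>y+A,\qquad|\langle e(g_i),G_{i-1}w\rangle|\ge\delta|G_{i-1}w|,\qquad\sum_{i'\le m,\ i'\ne i}\log N(g_{i'})\le A_1.$$

These events are disjoint, and by (13) each of them implies $Z_m^w>y$.

Condition on $g_i$, and apply Lemma 5.1 to the product $g_{i-1}\cdots g_{i-\ell}$ and the matrix $H=(G_{i-1-\ell}w)\,e(g_i)^{\mathsf T}$. This shows that the last two requirements hold together with conditional probability at least $1-2\gamma/3$. Hence

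$$\mathsf P\{Z^w_m>y\}\ge(m-\ell)(1-2\gamma/3)\,\overline F(y+A)\ge(1-\gamma)m\overline F(y+A).\qquad□$$

**Proof of Theorem 2.2.** All four choices of $L_n$ are at most $\log\|G_n\|-n\lambda$. Apply (13) to $G_n$ and an independent, uniformly distributed unit vector. This gives a constant $A=A(\epsilon)$ such that

$$\mathsf P\{L_n>x\}\le(1+\epsilon)\sup_v\mathsf P\{Z^v_n+A>x\}. \tag{14}$$

For a lower bound, write $G_n=G'G_{n-\ell}$, where $G'$ is an independent copy of $G_\ell$. Then

$$\langle u,G_nv\rangle=\operatorname{tr}(G'H),\qquad H=(G_{n-\ell}v)u^{\mathsf T}.$$

The spectral radius of $G_n$ is at least $|\operatorname{tr}(G'H)|/d$ with $H=G_{n-\ell}$. In both cases $\|H\|\ge|G_{n-\ell}v|$. The other two quantities dominate $|\langle u,G_nv\rangle|$.

By Lemma 5.1 and the fact that $\|G'\|>0$ almost surely, there are $\ell$ and $A$, depending on $\epsilon$, such that

$$\mathsf P\{L_n>x\}\ge(1-\epsilon)\,\mathsf P\{Z^v_{n-\ell}-A>x\}. \tag{15}$$

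By Lemma 5.2, the processes $Z_n^v\pm A\mathbf 1\{n\ge1\}$ belong to $\mathcal C(F,\sigma^2)$, uniformly in $v$. Theorem 2.1 and (14) give the claim for $(L,S)$. Theorem 2.1 and (15) give it for $(S,L)$. The shift of time by $\ell$ is covered by using Theorem 2.1 with both $\epsilon$ and $\epsilon/2$. □

## 6. Examples

### 6.1. Matrix products with classical tails

Theorem 2.2 converts scalar results into results on matrices. We give one example inside the big-jump domain, one at its boundary, and one at the transition to Gaussian behavior.

**Theorem 6.1.** *Let $L_n$ and $F$ be as in Theorem 2.2, and let $0<\beta<1$ and $a>0$.*

(i) *If $\overline F$ is regularly varying with index $-\alpha<-2$, and $t>\alpha-2$, then $\mathsf P\{L_n>x\}\sim n\overline F(x)$ uniformly for $x\ge\sigma\sqrt{tn\log n}$.*

(ii) *If $\overline F(x)\sim Be^{-x^\beta}$ for some $B>0$, then, uniformly for $x\ge an^{1/(2-2\beta)}$,*

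$$\mathsf P\{L_n>x\}\sim n\overline F(x)\exp\{\tfrac12\sigma^2\beta^2nx^{2\beta-2}\}.$$

*In particular, (1) holds if and only if $x_n/n^{1/(2-2\beta)}\to\infty$.*

(iii) *If $-\log\overline F(x)\sim x^\beta$, then*

$$\lim_{n\to\infty}\frac{\log\mathsf P\{L_n>an^{1/(2-\beta)}\}}{n^{\beta/(2-\beta)}}=-\min_{0\le y\le a}\Bigl(y^\beta+\frac{(a-y)^2}{2\sigma^2}\Bigr).$$

**Proof.** Let $S$ be a centered random walk with variance $\sigma^2$ whose step is bounded below. For large $x$, let its tail equal $\overline F(x)$ in cases (i) and (iii), and $Be^{-x^\beta}$ in case (ii). Then $S\in\mathcal C(F,\sigma^2)$; in case (ii) this follows from (3).

The three displayed asymptotics are known with $S_n$ in place of $L_n$. See [8], Theorem 8.1, for (i); [15] and [4], Chapter 5, for (ii); and Brosset, Klein, Lagnoux and Petit [6] for (iii).

In (i) and (ii), $F$ is subexponential. Replacing $n$ by $(1\pm\epsilon)n$ changes the right-hand sides by a factor $1+O(\epsilon)$, and it preserves the domain if $t$ or $a$ is decreased slightly. So the claims follow from Theorem 2.2 on letting $\epsilon\to0$. The last sentence of (ii) is read off from the formula.

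In (iii), the term $e^{-cn}$ is immaterial because $\beta/(2-\beta)<1$, and the limit is continuous in $a$. □

### 6.2. Mixing sequences

Let $\{X_i\}$ be stationary and centered, with finite variance and a subexponential marginal $F$. Let $\psi(j)$ be the supremum of $|\mathsf P(A\cap B)/(\mathsf P(A)\mathsf P(B))-1|$ over $A\in\sigma(X_i,i\le k)$, $B\in\sigma(X_i,i\ge k+j)$ and all $k$.

**Proposition 6.1.** *Suppose that $\sum_{j\ge1}\psi(j)<\infty$, and that $Z_n=X_1+\dots+X_n$ has asymptotic variance $\sigma^2>0$. Then $Z\in\mathcal C(F,\sigma^2)$.*

**Proof.** If $U\ge0$ depends only on $(X_i)_{i\ge k+j}$, then $|\mathsf E_kU-\mathsf EU|\le\psi(j)\mathsf EU$. Hence $h_k=\sum_{j\ge1}\mathsf E_kX_{k+j}$ is bounded, and $Z_n+h_n-h_0$ is a martingale. This is (C1).

The same inequality gives the first part of (C2). For the second part, split off the first $\ell$ terms of $Z_{k,m}$, apply the inequality to the square of each piece, and let $m\to\infty$ and then $\ell\to\infty$.

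The conditional law of $(X_{k+1},\dots,X_{k+m})$ is at most $(1+\psi(1))^mF^{\otimes m}$. By (A2) of the appendix,

$$\mathsf P_k\{Z_{k,m}>y\}=\sum_{j\le m}\mathsf P_k\{X_{k+j}>y\}+o(\overline F(y)).$$

The sum differs from $m\overline F(y)$ by at most $\overline F(y)\sum_j\psi(j)$. This proves (3). □

### 6.3. Stochastic recurrences

Let $X_0=0$ and $X_n=A_nX_{n-1}+B_n$, where $\{A_n\}$ and $\{B_n\}$ are independent i.i.d. sequences. Suppose that $0\le A_1\le\rho<1$, that $\mathsf EB_1^2<\infty$, and that $\mathsf P\{B_1>y\}$ is regularly varying with index $-\alpha<-2$. Big-jump asymptotics for the partial sums are due to Konstantinides and Mikosch [10], for more general coefficients. Here we obtain them from Nagaev's boundary onward.

Put $C_0=1$ and $C_k=1+A_kC_{k-1}$. This chain stays in $[1,1/(1-\rho)]$ and forgets its starting point at rate $\rho^k$. Let $C_\infty$ have its stationary law, and put $\mu=\mathsf EB_1\,\mathsf EC_\infty$. Reversing time shows that $X_1+\dots+X_n-n\mu$ is distributed as

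$$Z_n=\sum_{k\le n}B_kC_{k-1}-n\mu.$$

This process differs by a bounded quantity from the martingale

$$\sum_{k\le n}C_{k-1}\bigl[(B_k-\mathsf EB_1)+\mu(A_k-\mathsf EA_1)\bigr].$$

So (C1) and (C2) hold with $\sigma^2=\mathsf EC_\infty^2\,(\operatorname{Var}B_1+\mu^2\operatorname{Var}A_1)$.

For fixed $m$, we have $\mathsf P\{\sum_{i\le m}c_iB_i>y\}\sim\sum_{i\le m}c_i^\alpha\,\mathsf P\{B_1>y\}$, uniformly over weights $c_i\in[1,1/(1-\rho)]$ [17]. Conditioning on the $A_i$ therefore gives (3), with $\overline F(y)\sim\mathsf EC_\infty^\alpha\,\mathsf P\{B_1>y\}$. By Corollary 2.1 and [8], Theorem 8.1, for every $t>\alpha-2$,

$$\mathsf P\{X_1+\dots+X_n-n\mu>x\}\sim n\,\mathsf EC_\infty^\alpha\,\mathsf P\{B_1>x\}\qquad\text{uniformly for }x\ge\sigma\sqrt{tn\log n}.$$

## Appendix: Facts on subexponential distributions

Let $F$ be subexponential. The following facts can be found in Chapters 2 and 3 of Foss, Korshunov and Zachary [9].

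(A1) For each $a$, $\overline F(y+a)\sim\overline F(y)$. For each $c>0$, $e^{cy}\overline F(y)\to\infty$. A distribution whose tail is equivalent to a positive multiple of $\overline F$ is subexponential.

(A2) For fixed $m$, both $\xi_1+\dots+\xi_m$ and $\xi_1^++\dots+\xi_m^+$ have tails equivalent to $m\overline F$. Together with (A1), this gives

$$\mathsf E\Bigl|\mathbf 1\{\xi_1+\dots+\xi_m>y\}-\sum_{i\le m}\mathbf 1\{\xi_i>y\}\Bigr|=o(\overline F(y)).$$

(A3) (Kesten's bound.) For each $\delta>0$ there is some $B_\delta$ such that $\mathsf P\{\xi_1^++\dots+\xi_k^+>x\}\le B_\delta(1+\delta)^k\overline F(x)$ for all $k$ and $x$.

**Lemma A.1.** *Suppose that $\mathsf P\{\eta_i>y\mid\eta_1,\dots,\eta_{i-1}\}\le B\overline F(y)$ for all $i$ and all $y\ge0$. Then, for each $\delta>0$, there is a constant $B'=B'(B,\delta,F)$ such that*

$$\mathsf P\{\eta_1+\dots+\eta_k>x\}\le B'(1+\delta)^k\overline F(x),\qquad k\ge1,\ x\in\mathbb R.$$

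**Proof.** Replacing the terms one at a time, starting from the last, shows that the sum is stochastically smaller than a sum of $k$ i.i.d. nonnegative variables with tail $\min(1,B\overline F)$. This distribution is subexponential by (A1), so (A3) applies to it. □

By (A1)–(A3), normal and exponential variables, the block increments in (C3), and the variables $\zeta_\pm$ of Section 4 all have tails $O(\overline F)$.

## References

[1] Benoist, Y. and Quint, J.-F. (2016). Central limit theorem for linear groups. *Ann. Probab.* **44** 1308–1340.

[2] Bentkus, V. (2004). On Hoeffding's inequalities. *Ann. Probab.* **32** 1650–1673.

[3] Berger, Q., Birkner, M. and Yuan, L. (2024). Collective vs. individual behaviour for sums of i.i.d. random variables: appearance of the one-big-jump phenomenon. *Ann. Fac. Sci. Toulouse Math.* **33** 1413–1485.

[4] Borovkov, A. A. and Borovkov, K. A. (2008). *Asymptotic Analysis of Random Walks: Heavy-Tailed Distributions.* Cambridge Univ. Press.

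[5] Bougerol, P. and Lacroix, J. (1985). *Products of Random Matrices with Applications to Schrödinger Operators.* Birkhäuser, Boston.

[6] Brosset, F., Klein, T., Lagnoux, A. and Petit, P. (2022). Large deviations at the transition for sums of Weibull-like random variables. In *Séminaire de Probabilités LI.* Springer.

[7] Cuny, C., Dedecker, J. and Merlevède, F. (2017). Large and moderate deviations for the left random walk on $GL_d(\mathbb R)$. *ALEA Lat. Am. J. Probab. Math. Stat.* **14** 503–527.

[8] Denisov, D., Dieker, A. B. and Shneer, V. (2008). Large deviations for random walks under subexponentiality: the big-jump domain. *Ann. Probab.* **36** 1946–1991.

[9] Foss, S., Korshunov, D. and Zachary, S. (2013). *An Introduction to Heavy-Tailed and Subexponential Distributions*, 2nd ed. Springer, New York.

[10] Konstantinides, D. G. and Mikosch, T. (2005). Large deviations and ruin probabilities for solutions to stochastic recurrence equations with heavy-tailed innovations. *Ann. Probab.* **33** 1992–2035.

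[11] Le Page, É. (1982). Théorèmes limites pour les produits de matrices aléatoires. In *Probability Measures on Groups. Lecture Notes in Math.* **928** 258–303. Springer, Berlin.

[12] Lindeberg, J. W. (1922). Eine neue Herleitung des Exponentialgesetzes in der Wahrscheinlichkeitsrechnung. *Math. Z.* **15** 211–225.

[13] Mikosch, T. and Rodionov, I. (2021). Precise large deviations for dependent subexponential variables. *Bernoulli* **27** 1319–1347.

[14] Mikosch, T. and Wintenberger, O. (2013). Precise large deviations for dependent regularly varying sequences. *Probab. Theory Related Fields* **156** 851–887.

[15] Nagaev, A. V. (1969). Integral limit theorems taking large deviations into account when Cramér's condition does not hold. I, II. *Theory Probab. Appl.* **14** 51–64, 193–208.

[16] Rozovskii, L. V. (1993). Probabilities of large deviations on the whole axis. *Theory Probab. Appl.* **38** 53–79.

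[17] Tang, Q. and Tsitsiashvili, G. (2003). Randomly weighted sums of subexponential random variables with application to ruin theory. *Extremes* **6** 171–188.

[18] Xiao, H., Grama, I. and Liu, Q. (2020). Precise large deviation asymptotics for products of random matrices. *Stochastic Process. Appl.* **130** 5213–5242.
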